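# Einstein energy of the Friedmann–Robertson–Walker metric: the exact minimum over quasi-Cartesian coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein energy $P_0$ of a region of the Friedmann–Robertson–Walker (FRW) universe depends on the coordinates. We consider all coordinates which are Minkowskian on the boundary of the region and in which that boundary is spatially convex. They involve two free functions, a boundary time $\tau$ and a boost $\beta$. For any untrapped sphere of area $4\pi R^2$, any spatial curvature, any scale factor and $\rho_e=\rho+\Lambda/8\pi\ge0$, we prove that
$$\min_\tau\max_\beta P_0=R\Big(1-\sqrt{1-\tfrac{8\pi}{3}\rho_eR^2}\Big).$$
This value was previously known to be a local minimum, and a minimum among axially symmetric $\tau$. Our proof rests on a new sharp extension of Minkowski's inequality to spacelike surfaces. It determines the Wang–Yau mass of every untrapped symmetry sphere of non-negative mass in any spherically symmetric spacetime. It also shows that the Wang–Yau energy of any time-flat surface is at least its Hawking mass, whenever the latter is non-negative.

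## 1 Introduction

In Einstein's formulation of energy conservation [1,2], matter and gravitation together are described by a complex obeying
$$\partial_b\theta_a^b=0,\qquad \theta_a^b=\sqrt{-g}\,(T_a^b+t_a^b).\tag{1}$$
Since $t_a^b$ is not a tensor, the energy $P_0=\int\theta_0^0\,d^3x$ is to be evaluated in quasi-Cartesian coordinates. For an isolated body these are coordinates which become Minkowskian at infinity. An FRW universe has no such infinity, so the prescription has to be supplemented.

Rosen [4] used comoving isotropic coordinates and found zero total energy for the closed model. Mitra [5] applied Tolman's formula in the same coordinates and obtained a different expression. From it he argued for $k=0$, $\Lambda=0$ and a static universe. We shall see that his expression lacks a factor $\sqrt{-g}$. Correcting it does not settle the question, because other coordinates give other values [6], and the comoving value is negative even for the flat Milne universe [7].

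Freud [3] showed that $P_0$ is a surface integral. It is therefore natural to require the coordinates to be Minkowskian *on the boundary* of a finite region. Chen, Liu and Nester [8] showed that the Einstein, Landau–Lifshitz, Papapetrou and Weinberg complexes then agree. Liu and Yu [9] showed that extremizing over one of the two remaining free functions gives the energy of Wang and Yau [10]. The mass of the region is the infimum over the other function, the boundary time $\tau$.

For FRW spheres the following is known about this infimum:

(i) Wu, Chen, Liu and Nester [11] found the extremal value among *spherically symmetric* coordinates; see also [12].

(ii) Constant $\tau$ is a *local* minimum, by the work of Miao, Tam and Xie [13] and Chen, Wang and Yau [14].

(iii) Constant $\tau$ is the minimum among *axially symmetric* $\tau$ [14]. The authors of [14] expected this restriction to be unnecessary, but could not remove it.

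The obstacle is that the positivity theorem of [10], like its recent extension [15], needs a sign condition on a solution of Jang's equation. Convexity is not known to imply that condition.

Here we remove the symmetry restriction for all untrapped spheres of non-negative mass, without using Jang's equation. Sections 2 and 3 review the surface formula and the comoving value. Sections 4 and 5 state and prove the new geometric inequality, and Section 6 obtains the minimum from it. We use $G=c=1$ and signature $(-,+,+,+)$, with $P_0$ signed so that matter energy is positive.

## 2 Einstein–Freud Formula

### 2.1 Quasi-Cartesian Coordinates for a Finite Region

Let $\Sigma$ be a smooth spacelike 2-sphere with metric $\sigma$, area element $dA$, gradient $\nabla$ and Laplacian $\Delta$. We assume that it is untrapped, meaning that its mean curvature vector $\mathbf H$ is spacelike and points inward. Put $n_3=-\mathbf H/|\mathbf H|$, let $n_4$ be the future unit normal orthogonal to $n_3$, and let $\alpha_{\mathbf H}=\langle{}^4\nabla n_3,n_4\rangle$.

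We call coordinates near $\Sigma$ *quasi-Cartesian* if

(a) $g_{ab}=\eta_{ab}$ on $\Sigma$, with $Z=\partial_0$ future directed;

(b) $X=(x^1,x^2,x^3)$ embeds $\Sigma$ as a convex surface of positive Gauss curvature in $\mathbb R^3$, with outside corresponding to outside.

We call this convex surface the *shadow* of $\Sigma$. If $\tau=x^0|_\Sigma$, the metric and area element of the shadow are
$$\gamma=\sigma+d\tau^2,\qquad d\hat A=W\,dA,\qquad W=\sqrt{1+|\nabla\tau|^2}=\frac1{\sqrt{1-|D\tau|^2}}.\tag{2}$$
Here $D$ and $|D\tau|$ refer to $\gamma$. Let $\nu$, $b_{AB}$ and $\hat H=\gamma^{AB}b_{AB}$ be the outward normal, second fundamental form and mean curvature of the shadow, and set
$$F=\oint\hat H\,d\hat A .\tag{3}$$
By the Nirenberg–Pogorelov theorem [16], every smooth metric of positive curvature on $S^2$ is the metric of a smooth convex surface, unique up to congruence. Thus $F$ depends only on $\gamma$.

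### 2.2 The Surface Integral

Take an orthonormal frame with $e_A$ tangent to $\Sigma$, $e_3=\nu$ and $e_4$ future directed. Then $Z=We_4-\nabla\tau$. Define the boost $\beta$ by $e_3=n_3\cosh\beta-n_4\sinh\beta$.

Let $\Gamma$ be the difference between the physical connection and the flat connection of the coordinates. By (a), its frame components $\Gamma^{ab}{}_A$ are antisymmetric in $a,b$ on $\Sigma$. Freud's integral becomes
$$P_0=\frac1{16\pi}\oint\delta^{43A}_{abc}\,\Gamma^{ab}{}_AZ^c\,dA=\frac1{8\pi}\oint\big[W(\bar\kappa-\kappa)-(\bar\alpha-\alpha)(\nabla\tau)\big]dA .\tag{4}$$
Here $\kappa=\sum_A\langle{}^4\nabla_Ae_3,e_A\rangle$ and $\alpha=\langle{}^4\nabla e_3,e_4\rangle$, and bars denote the flat values.

The flat values are $\bar\kappa=\sigma^{AB}b_{AB}$ and $\bar\alpha=b(\cdot,\nabla\tau)/W$, so that $W\bar\kappa-\bar\alpha(\nabla\tau)=W\hat H$. The physical values are $\kappa=|\mathbf H|\cosh\beta$ and $\alpha=\alpha_{\mathbf H}+d\beta$. Hence, as in [9],
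$$8\pi P_0(\tau,\beta)=F-\oint\big[|\mathbf H|W\cosh\beta-\nabla\beta\cdot\nabla\tau-\alpha_{\mathbf H}(\nabla\tau)\big]dA .\tag{5}$$
Every $\beta$ can occur, and so can every $\tau$ for which $\gamma$ has positive curvature. To see this, embed $\Sigma$ in Minkowski space by $(\tau,X)$, identify the normal frames, and extend along normal geodesics.

Eq. (5) is strictly concave in $\beta$. Its maximum lies at $\sinh\beta=-\Delta\tau/(|\mathbf H|W)$. We put
$$E(\tau)=\max_\beta P_0(\tau,\beta),\qquad M=\inf_\tau E(\tau),\tag{6}$$
and call $M$ the *Einstein mass* of the region. The function $E(\tau)$ is the Wang–Yau energy. The Wang–Yau mass is its infimum over a subclass of "admissible" $\tau$, which contains the constants when $\sigma$ has positive curvature [10].

## 3 FRW Metric in Comoving Cartesian Coordinates

Consider
$$ds^2=-dt^2+\frac{S^2(t)}{f^2}(dx^2+dy^2+dz^2),\qquad f=1+\frac{kr^2}4 .\tag{7}$$
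A sphere of constant $t$ and $r$ has areal radius $R=Sr/f$. With $\rho_e=\rho+\Lambda/8\pi$, the Friedmann equation gives
$$q^2\equiv g^{ab}\partial_aR\,\partial_bR=1-\frac{8\pi}3\rho_eR^2 .\tag{8}$$
The sphere is untrapped when $q^2>0$, provided $r<2$ if $k=1$. Then $|\mathbf H|=2q/R$, and $\alpha_{\mathbf H}=0$ by symmetry.

A constant rescaling of $x,y,z$ leaves $P_0$ unchanged and makes (7) quasi-Cartesian on a given sphere. In these coordinates $\tau$ is constant and $q\cosh\beta=(1-kr^2/4)/f$. Eq. (5) then yields
$$P_0=\frac{kSr^3}{2f^2},\qquad \theta_0^0=\frac1{4\pi r^2}\frac{\partial P_0}{\partial r}=\frac S{8\pi}\Big(\frac{3k}{f^2}-\frac{k^2r^2}{f^3}\Big),\tag{9}$$
in agreement with [4,7].

The disagreement with [5] can be traced to Eq. (9) of that paper, which is the derivative of Einstein's Lagrangian with respect to $\partial_c(\sqrt{-g}\,g^{ab})$. In the terms there called $B$ and $C$ it must be contracted with $\sqrt{-g}\,g^{ab}$, but $g^{ab}$ was used. For $k=0$ this led to $\theta_0^0=(3\ddot S/8\pi S)(1-S^3)$. With the factor restored, $1-S^3$ becomes $S^3-S^3=0$.

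Eq. (9) belongs to just one choice of $(\tau,\beta)$. To deal with all of them we need a lower bound for $F$, which depends on $\tau$ through a nonlinear embedding problem.

## 4 A Minkowski Type Inequality

We use three known properties of $F$.

(i) If the shadow bounds the convex body $\Omega$, with support function $h_\Omega$, then $F=2\int_{S^2}h_\Omega$. This extends $F$ to all convex bodies, continuously and monotonically. Minkowski's inequality states that $F^2\ge16\pi\hat A$, where $\hat A$ is the area of the shadow [17].

(ii) The intrinsic diameter of the shadow is at most $F/2\pi$. Indeed, a plane section through two points at intrinsic distance $d$ has perimeter at least $2d$, and for a plane convex set $F$ is $\pi$ times the perimeter.

(iii) Under a variation $\delta\gamma=2\psi\gamma$ one has $\delta F=\oint\psi\hat H\,d\hat A$ [10,18].

Minkowski's inequality is too weak for our purpose. A boosted round sphere has a spheroidal shadow, and we need a bound which is exact for all these spheroids.

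**Theorem 1.** *Let $\gamma$ be a smooth metric of positive curvature on $S^2$, let $\tau$ be smooth with $|D\tau|<1$, and let $dA=\sqrt{1-|D\tau|^2}\,d\hat A$. For numbers $\tau_-<\min\tau$ and $\tau_+>\max\tau$ put $r_+=\tau_+-\tau$ and $r_-=\tau-\tau_-$. Then*
$$F\ \ge\ \mathcal G\equiv\min_{\tau_\pm}\Big[2\pi(\tau_+-\tau_-)+\frac12\oint\Big(\frac1{r_+}+\frac1{r_-}\Big)dA\Big].\tag{10}$$
*Equality holds exactly when the surface $(\tau,X)$ is a round sphere in a spacelike hyperplane of Minkowski space.*

The bracket is strictly convex in $\tau_\pm$. Its minimum is fixed by
$$\oint\frac{dA}{r_+^2}=\oint\frac{dA}{r_-^2}=4\pi .\tag{11}$$

For constant $\tau$, (10) is Minkowski's inequality. For the unit sphere $\sigma$ with $\tau=a\cos\vartheta$, the shadow is a spheroid with semi-axes $1,1,\sqrt{1+a^2}$. In that case $\tau_\pm=\pm\sqrt{1+a^2}$ and
$$F=\mathcal G=4\pi\Big(\sqrt{1+a^2}+\frac{\sinh^{-1}a}{a}\Big).\tag{12}$$

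The form of $\mathcal G$ was suggested by the Hilbert–Einstein functional of cones over a convex surface [19], with $r_\pm$ as radial functions. Eq. (10) is a different statement from the Gibbons–Penrose inequality [20], which bounds an integrated null expansion, and we do not use the latter.

## 5 Direct Proof of the Inequality

We assume that (10) fails and maximize its right hand side at fixed $F$. The main work is to show that a maximizer is smooth and that the constraint of convexity is inactive. Its Lagrange multiplier $\lambda$ is then found to satisfy both $\lambda<1$ and $\lambda\ge1$.

### 5.1 Removal of the Poles

Both sides of (10) scale as a length. So suppose that some pair $(\gamma,\tau)$ has $F=2\pi$ and $\mathcal G=2\pi+2\eta$ with $\eta>0$. Let $\mathcal C$ be the class of smooth metrics of positive curvature with $F=2\pi$. These have diameter at most $1$ and area at most $\pi/4$.

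Put $A_0=\eta^2/16\pi$. Fix $\delta\in(0,1)$ so small that $r_\pm>\delta$ for the given pair, and
$$4\pi\delta^2<A_0,\qquad \frac{A_0}2\int_0^1\frac{\varrho^2\,d\varrho}{(\delta+\varrho)^3}>256\pi .\tag{13}$$
Choose a smooth $\chi$ on $\mathbb R$ with $\chi(r)=1/r$ for $r\ge\delta$. Require $\chi''$ to be positive everywhere, at most $2/r^3$ for $r>0$, and constant for $r\le0$. Then $\chi>0$, $\chi'<0$, and $\chi\le1/r$ for $r>0$. Define
$$\omega(v)=\tfrac12\big[\chi(\tau_+-v)+\chi(v-\tau_-)\big],\qquad \mathcal G_\delta(\gamma,\tau)=\inf_{\tau_\pm\in\mathbb R}\Big[2\pi(\tau_+-\tau_-)+\oint\omega(\tau)\,dA\Big].\tag{14}$$
We now allow all Lipschitz $\tau$ with $|D\tau|\le1$. Adding a constant to $\tau$ changes nothing, so for $\gamma\in\mathcal C$ we may take $0\le\tau\le1$. For the given pair, $\mathcal G_\delta=\mathcal G$ by convexity in $\tau_\pm$.

Let $A=\oint dA$. The choice $\tau_+-1=-\tau_-=\sqrt{A/4\pi}$ gives $\mathcal G_\delta\le2\pi+\sqrt{16\pi A}\le4\pi$. Therefore
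$$2\pi+2\eta\le \mathcal G_*\equiv\sup_{\gamma\in\mathcal C,\ \tau}\mathcal G_\delta\le4\pi .\tag{15}$$
Call a pair *large* if $\gamma\in\mathcal C$ and $\mathcal G_\delta\ge2\pi+\eta$. A large pair has $A\ge A_0$. Its infimum in (14) is attained at a unique point, given by
$$\oint|\chi'(r_+)|\,dA=\oint|\chi'(r_-)|\,dA=4\pi .\tag{16}$$
Since $4\pi\delta^2<A<4\pi$, this forces $0<\tau_+<2$ and $-1<\tau_-<1$. Hence $\chi(2)\le\omega(\tau)\le\chi(-1)$.

Below, $c$ and $C$ denote positive constants which are uniform over large pairs.

### 5.2 Evaluation of the Best Time Function

Write $\sqrt{1-|D\tau|^2}=\inf_Y(\sqrt{1+|Y|^2}-Y\cdot D\tau)$. This exhibits $\mathcal G_\delta$ as an infimum of functionals which are continuous under uniform convergence of $\gamma$ and $\tau$. So $\mathcal G_\delta$ is upper semicontinuous, and for fixed $\gamma$ a maximizing $\tau$ exists by the Arzelà–Ascoli theorem.

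*If the resulting pair is large, then $\tau$ is smooth and*
$$D\cdot(\omega W\,D\tau)+\frac{\omega'}W=0,\qquad W\le\frac{\chi(-1)}{\chi(2)} .\tag{17}$$

To prove this, let $v$ be a competitor with area element $dA_v$, and put $\tau_s=\tau+s(v-\tau)$. By concavity, $dA_{\tau_s}\ge(1-s)\,dA+s\,dA_v$. Insert this in (14) and differentiate at $s=0$, where the minimum over $\tau_\pm$ is nondegenerate. Maximality gives
$$\oint\omega(\tau)(dA_v-dA)+\oint\omega'(\tau)(v-\tau)\,dA\le0 .\tag{18}$$

Now freeze $\tau_\pm$, and for competitors with $-1\le v\le2$ put
$$I(v)=\oint\omega(v)\,dA_v-\frac B2\oint(v-\tau)^2d\hat A,\qquad B>\max_{[-1,2]}\Big(|\omega'|+\omega''+\frac{\omega'^2}\omega\Big).$$
The second variation of $\omega(v)\sqrt{1-|Dv|^2}$ is at most $(\omega''+\omega'^2/\omega)(\delta v)^2$, so $I$ is strictly concave. Applying (18) with $\tau_s$ in place of $v$ gives $I(\tau_s)-I(\tau)\le o(s)$. Thus $\tau$ is the unique maximizer of $I$.

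The first term of $I$ is the area of the graph of $v$ in the Lorentzian metric $\omega(v)(-dv^2+\gamma)$. The Euler–Lagrange equation of $I$ therefore prescribes the divergence $\mathcal H$ of the future unit normal:
$$\mathcal H=B\,(v-\tau)\,\omega^{-3/2}.\tag{19}$$
We use the following theorem of Gerhardt [21, Sect. 2], restated for the future normal. In a globally hyperbolic spacetime with compact Cauchy surface, let a Hölder continuous function be given between two spacelike slices. Suppose that $\mathcal H$ is at most this function on the later slice and at least this function on the earlier one. Then a spacelike $C^{2,\alpha}$ graph between the slices has $\mathcal H$ equal to the given function.

Our slices of constant $v$ have $\mathcal H=\omega'\omega^{-3/2}$, so $v=2$ and $v=-1$ are such barriers for (19). The resulting solution maximizes the concave functional $I$, and hence equals $\tau$. This gives the equation in (17), and smoothness follows from elliptic regularity.

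The bound on $W$ is of Modica's type [22], and we obtain it by Hilbert's argument [23]. Suppose that $Q=\omega W$ attains its maximum at a point where $d\tau\ne0$. Near that point write $\gamma=\mathsf E^2d\tau^2+\mathsf G^2dy^2$. The definition of $W$ and the equation in (17) give
$$\mathsf E=\frac Q{\sqrt{Q^2-\omega^2}},\qquad \frac{\mathsf G_\tau}{\mathsf G}=-\frac{QQ_\tau}{Q^2-\omega^2}.$$
At the maximum, therefore, $\mathsf E_y=\mathsf G_\tau=0$, $\mathsf E_{yy}\ge0$ and $\mathsf G_{\tau\tau}\ge0$. The Gauss curvature there is $-\mathsf G_{\tau\tau}/(\mathsf E^2\mathsf G)-\mathsf E_{yy}/(\mathsf E\mathsf G^2)\le0$, a contradiction. So $W=1$ at the maximum, and $\omega W\le\max\omega(\tau)$. This proves (17).

For such a $\tau$ introduce the stress tensor
$$\Pi^{AB}=\frac\omega W\sigma^{AB}=\frac\omega W\gamma^{AB}+\omega W\,D^A\tau D^B\tau .\tag{20}$$
Its eigenvalues relative to $\gamma$ are $\omega W$ and $\omega/W$, and they lie in $[c,C]$. Eq. (17) and the identity $D_B(1/W)=-W\,D^A\tau\,D_AD_B\tau$ give
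$$D_A\Pi^{AB}=0.\tag{21}$$
If $\gamma'$ is any metric with $|\gamma'-\gamma|_\gamma\le\epsilon$ and $\epsilon$ is small, then
$$\mathcal G_\delta(\gamma',\tau)=\mathcal G_\delta(\gamma,\tau)+\frac12\oint\Pi^{AB}(\gamma'-\gamma)_{AB}\,d\hat A+O(\epsilon^2).\tag{22}$$
The error is uniform, because $W\le C$ and (14) is uniformly convex in $\tau_\pm$ near its minimum.

### 5.3 A Maximizing Sequence

Let $\gamma_0$ and $dA_0$ be the metric and area element of the unit sphere. For a positive measure $\mu$ on that sphere put
$$U^\mu(x)=\frac1{2\pi}\int\log\frac2{|x-x'|}\,d\mu(x')\ge0 .$$
By uniformization we may write $\gamma=e^{2\varphi}\gamma_0$. The curvature measure of $\gamma$ is $\mu=(1-\Delta_0\varphi)\,dA_0$, so that $\varphi=U^\mu+\text{const}$. Conversely, each smooth positive $\mu$ of mass $4\pi$ determines exactly one such metric in $\mathcal C$. By Hersch's lemma [24], a Möbius transformation makes the centre $\bar x=\hat A^{-1}\oint x\,d\hat A$ vanish.

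Let $\mathcal M_j$ be the set of $\mu$ of mass $4\pi$ whose density is a polynomial of degree at most $j$ and is at least $1/j$. These sets are compact, convex and increasing. Every smooth positive density of mass $4\pi$ is a uniform limit of their elements.

Let $(\gamma_j,\tau_j)$ maximize $\mathcal G_\delta-|\bar x|^2$ over $\mu\in\mathcal M_j$ and all $\tau$. By the approximation just noted, property (iii) and (22),
$$\mathcal G_\delta(\gamma_j,\tau_j)\to \mathcal G_*,\qquad \bar x_j\to0 .\tag{23}$$
Section 5.2 thus applies to these pairs for large $j$. Let $X_j:S^2\to\partial\Omega_j$ be their convex embeddings, and let $\mu_j$ be their curvature measures. Define
$$\mathfrak m_j=\hat H_j\,d\hat A_j,\qquad \mathfrak s_j=\operatorname{tr}\Pi_j\,d\hat A_j,\qquad \lambda_j=2\pi/\mathfrak s_j(S^2)\in[c,C].$$
The measure $\mathfrak m_j-\lambda_j\mathfrak s_j$ has total mass zero.

The metrics $\gamma_j$ have positive curvature, diameter at most $1$ and area at least $A_0$. By Croke's inequality [25], the squared boundary length of any domain is at least $c$ times the smaller of its area and that of its complement.

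Let $a(\varrho)$ be the $\gamma_j$-area of a round cap of angular radius $\varrho\le\pi/3$. Since $\bar x_j\to0$, the cap holds at most $3/4$ of the total area. By the Schwarz inequality, its squared boundary length is at most $2\pi\varrho\,a'(\varrho)$. Hence $\varrho a'\ge\alpha a$ for a uniform $\alpha>0$, and
$$a(\varrho)\le C\varrho^\alpha .\tag{24}$$
This has three consequences.

- The Dirichlet integral of $X_j$ on a cap is $2a(\varrho)$. So the $X_j$ are uniformly Hölder continuous, by Morrey's lemma [26].
- The potentials of $d\hat A_j$ and of $\mathfrak s_j$ are uniformly bounded and equicontinuous.
- We have $\varphi_j\ge-C$. Indeed, $\oint\varphi_j\,d\hat A_j=\oint\varphi_je^{2\varphi_j}dA_0\ge-C$, while $\oint U^{\mu_j}d\hat A_j\le C$ by symmetry of the kernel. Thus the constant $\varphi_j-U^{\mu_j}$ is bounded below.

After translations and passage to a subsequence, $X_j\to X$ uniformly, $\Omega_j\to\Omega$ in the Hausdorff distance, and $\lambda_j\to\lambda>0$. Also $\mu_j,\mathfrak m_j,\mathfrak s_j$ converge weakly to measures $\mu,\mathfrak m,\mathfrak s$, and $U^{\mathfrak s_j}\to U^{\mathfrak s}$ uniformly.

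Since the areas are at least $A_0$, the body $\Omega$ has dimension two or three. We may assume that the origin lies in its relative interior and in the interior of each $\Omega_j$.

The curvature measures $C_0,C_1,C_2$ of a convex body generalize Gauss curvature, half the mean curvature, and area. They and their lifts to the normal bundle, the support measures, are weakly continuous [17, Ch. 4]. Hence
$$X_*\mu=C_0(\Omega),\qquad X_*\mathfrak m=2C_1(\Omega),\qquad X_*\mathfrak s\le C\,C_2(\Omega).\tag{25}$$

### 5.4 Conformal Variations

Fix $\mu'$ in one of the sets $\mathcal M_i$. For $j\ge i$, move $\mu_j$ linearly towards $\mu'$. Then $\delta\gamma_j=2\psi\gamma_j$ with $\psi=U^{\mu'}-U^{\mu_j}+\text{const}$. Since $F$ is fixed, $\int\psi\,d\mathfrak m_j=0$.

The variation of $\bar x_j$ does not involve the constant in $\psi$, and it is bounded by (24). Maximality and (22) therefore give $\int\psi\,d\mathfrak s_j\le C|\bar x_j|$. Thus
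$$\int(U^{\mu'}-U^{\mu_j})\,d(\mathfrak m_j-\lambda_j\mathfrak s_j)\ge-o(1).$$

Put $u=U^{\mathfrak m}-\lambda U^{\mathfrak s}$. This function is lower semicontinuous and bounded below. The kernel is non-negative and lower semicontinuous, so $\liminf\int U^{\mu_j}d\mathfrak m_j\ge\int U^{\mathfrak m}d\mu$. In the limit,
$$\int u\,d\mu'\ge\int u\,d\mu\equiv4\pi u_0 ,$$
and in particular $u_0$ is finite.

Since $\mu'$ ranges over a dense set, $u\ge u_0$ almost everywhere. A potential is the limit of its averages over shrinking caps [27], so this holds everywhere. Then $u=u_0$ holds $\mu$-almost everywhere, and the set $\{u\le u_0\}$ is closed. We conclude that
$$u\ge u_0\ \text{ on }S^2,\qquad u=u_0\ \text{ on }\operatorname{supp}\mu .\tag{26}$$

### 5.5 Variations in Space

Eq. (26) still allows developable parts of the surface, on which the convexity constraint might be active. We deal with them by proving that
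$$\operatorname{supp}\mathfrak m\subset\operatorname{supp}\mu .\tag{27}$$

Let $\zeta\ge0$ be a smooth function on $\mathbb R^3$ whose compact support avoids $\operatorname{supp}C_0(\Omega)$. Put $V(y)=\zeta(y)y$ and $\Phi=\mathrm{id}+\epsilon V$, with $\epsilon>0$ small. Constants may now depend on $\zeta$.

For almost every direction $n$, the body $\Omega$ has a single support point, and that point lies in $\operatorname{supp}C_0(\Omega)$. The support function in such a direction is unchanged by $\Phi$ once $\epsilon$ is small. Dominated convergence gives $F(\operatorname{conv}\Phi(\Omega))=2\pi+o(\epsilon)$.

Choose a smooth body $\Omega'_j$ of positive curvature which contains $\operatorname{conv}\Phi(\Omega_j)$ and lies within $\epsilon^2$ of it. Then $\xi_j=2\pi/F(\Omega_j')$ satisfies $\limsup_j|\xi_j-1|=o(\epsilon)$.

We next show that taking the convex hull costs nothing to first order, using Federer's projection argument [28]. Let $y_1,y_2\in\Phi(\Omega_j)$, with $y_1$ on the boundary and outward unit normal $\nu_1$ there. Convexity of $\Omega_j$ and Taylor's formula give
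$$\nu_1\cdot(y_2-y_1)\le C\epsilon|y_2-y_1|^2 .\tag{28}$$
Any two points of $\partial\Omega'_j$ have the form $y_i'=y_i+d_i\nu_i$, where $y_i$ is a nearest point of $\Phi(\Omega_j)$ and $0\le d_i\le C\epsilon$. By (28),
$$(y_1'-y_2')\cdot(y_1-y_2)\ge(1-C\epsilon^2)|y_1-y_2|^2.$$
So the nearest point map $\partial\Omega_j'\to\Phi(\partial\Omega_j)$ is well defined and has Lipschitz constant at most $1+C\epsilon^2$. It is onto, as one sees from (28) by following outward normals.

Thus $\xi_j\partial\Omega'_j$, whose metric lies in $\mathcal C$, admits a 1-Lipschitz map onto $(S^2,\gamma_j')$, where
$$\gamma_j'=\xi_j^2(1+C\epsilon^2)^{-2}\,|d(\Phi\circ X_j)|^2 .$$
Pull $\tau_j$ back by this map. The resulting metric $\gamma-d\tau^2$ dominates the pull-back of $\gamma_j'-d\tau_j^2$. By the area formula, the integral in (14) does not decrease, for any $\tau_\pm$. Hence $\mathcal G_*\ge \mathcal G_\delta(\gamma_j',\tau_j)$.

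Now use (22) and (23), letting first $j\to\infty$ and then $\epsilon\to0$. After an integration by parts with (21) we obtain
$$0\ge\limsup_j\oint\Pi_j^{AB}\,\partial_AX_j\cdot\partial_BV(X_j)\,d\hat A_j=\limsup_j\oint\Pi_j^{AB}b_{jAB}\,\zeta\,(X_j\cdot\nu_j)\,d\hat A_j .$$
Here $\Pi_j^{AB}b_{jAB}\ge c\hat H_j$ and $X_j\cdot\nu_j\ge0$. So $\zeta(y)\,y\cdot n$ has zero integral against the support measure of $\Omega$ that lifts $C_1(\Omega)$.

If $\Omega$ is three-dimensional, then $y\cdot n=h_\Omega(n)>0$ everywhere on its normal bundle. If $\Omega$ is flat, this support measure is a multiple of length along the rim times angle along the half circle of normals. Again $y\cdot n>0$ almost everywhere. In both cases $\int\zeta\,dC_1(\Omega)=0$, and so $\operatorname{supp}C_1(\Omega)\subset\operatorname{supp}C_0(\Omega)$.

It remains to transfer this inclusion to $S^2$. Let $x\in\operatorname{supp}\mathfrak m$. By (25) there is $x'\in\operatorname{supp}\mu$ with $X(x)=X(x')=y$, and $y$ lies in the relative boundary of $\Omega$.

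Suppose $x\ne x'$. The chord from $X_j(x)$ to $X_j(x')$ subtends a plane sector at the origin. The chord and the arc of $\partial\Omega_j$ in that sector bound a plane convex set. Every limit point of these sets lies in $\Omega$, on the ray through $y$, at or beyond $y$. It therefore equals $y$. The sets shrink to a point, so their perimeters tend to zero, and the $\gamma_j$-distance from $x$ to $x'$ tends to zero. This contradicts $\varphi_j\ge-C$, and (27) follows.

### 5.6 Smoothness of the Limit

By (26) and (27), $U^{\mathfrak m}$ is bounded on $\operatorname{supp}\mathfrak m$, so $\mathfrak m$ has finite logarithmic energy. Moreover
$$\int u\,d(\mathfrak m-\lambda\mathfrak s)=\int(u-u_0)\,d\mathfrak m-\lambda\int(u-u_0)\,d\mathfrak s\le0 .$$
The left hand side is the logarithmic energy of a signed measure of total mass zero. It is positive unless the measure vanishes [27]. Therefore
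$$\mathfrak m=\lambda\mathfrak s .\tag{29}$$

By (25), we now have $C_1(\Omega)\le C\,C_2(\Omega)$. This excludes a flat $\Omega$, for which $C_1$ lives on a rim of zero area.

Locally, then, $\partial\Omega_j$ and $\partial\Omega$ are graphs of uniformly Lipschitz convex functions $z_j\to z$. For such graphs $\hat H_j\,d\hat A_j\ge c\,(\partial_1^2+\partial_2^2)z_j\,d^2x$. In the limit the Laplacian of the convex function $z$ is bounded, so $z\in C^{1,1}$. Convexity then implies that $\partial z_j\to\partial z$ locally uniformly. Thus the metrics converge uniformly in these charts to a Lipschitz metric $\gamma$.

In the same charts a subsequence of $\tau_j$ converges uniformly to some $\tau$, and the numbers $\tau_\pm$ converge too. Since $W_j\le C$, the flux in (17) is uniformly strongly monotone in the gradient. Testing (17) with a cutoff function times $\tau_j-\tau$ therefore gives $D\tau_j\to D\tau$ in $L^2$.

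Hence $(\gamma,\tau)$ satisfies (16) and, weakly, (17). It has $F=2\pi$ and $\mathcal G_\delta=\mathcal G_*$. Eq. (29) becomes
$$\hat H=\lambda\operatorname{tr}\Pi=\lambda\omega\,(W+W^{-1}).\tag{30}$$

Eq. (17) is uniformly elliptic, with Lipschitz dependence on position and a bounded source. Difference quotients and the De Giorgi–Nash theorem give $\tau\in C^{1,\alpha}$ [26]. Then (30) gives $z\in C^{2,\alpha}$, and (17) gives $\tau\in C^{2,\alpha}$. Repeating the Schauder estimates shows that both are smooth.

By (21), the tensor $(\operatorname{tr}\Pi)\gamma-\Pi=\omega W\sigma$ obeys the Codazzi equation of $\gamma$, as does $b$. By (30), $b-\lambda\omega W\sigma$ is trace free. A trace free Codazzi tensor defines a holomorphic quadratic differential, and on a sphere this must vanish [23]. Writing $\hat K$ for the Gauss curvature of $\gamma$, we have
$$b=\lambda\omega W\sigma,\qquad \hat K=\lambda^2\omega^2 .\tag{31}$$

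### 5.7 Evaluation of $\lambda$

Multiply (17) by $\tau-\tau_0$, where $\tau_0$ is any constant, and integrate. Combining the result with the integral of (30), we find
$$\frac{2\pi}\lambda=\oint\big[2\omega+(\tau-\tau_0)\,\omega'\big]dA .\tag{32}$$

We first show that the cutoff is inactive. From (15) and $\tau_+-\tau_->-1$ we have $\oint\omega\,dA\le6\pi$. From (16) we have $\oint|\omega'|\,dA\le4\pi$. Eq. (32) with $\tau_0=0$ then gives $\lambda\ge1/8$. By (31) and the Gauss–Bonnet theorem,
$$\oint\omega^2d\hat A=\frac{4\pi}{\lambda^2}\le256\pi.$$

Suppose that $r_+\le\delta$ or $r_-\le\delta$ at some point. At distance $\varrho$ from that point, $\omega\ge1/[2(\delta+\varrho)]$. By Bishop–Gromov comparison, the ball of radius $\varrho\le1$ has area at least $A_0\varrho^2$. Hence
$$\oint\omega^2d\hat A\ge\frac{A_0}2\int_0^1\frac{\varrho^2\,d\varrho}{(\delta+\varrho)^3},$$
which contradicts (13). So $r_\pm>\delta$ everywhere, Eq. (11) holds, and
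$$\omega=\frac12\Big(\frac1{r_+}+\frac1{r_-}\Big),\qquad \frac{\omega'}\omega=\frac1{r_+}-\frac1{r_-}.\tag{33}$$

Write $\tau_\pm=\tau_0\pm\ell$. Then $\omega+(\tau-\tau_0)\omega'=\frac\ell2(r_+^{-2}+r_-^{-2})$, which integrates to $4\pi\ell$. Eq. (32) gives $2\pi/\lambda=4\pi\ell+\oint\omega\,dA=\mathcal G_*>2\pi$, that is,
$$\lambda<1 .\tag{34}$$

The opposite inequality comes from a Willmore type argument for the surface $(\tau,X)$ in Minkowski space. Its null normals $L_\pm=(e_4\pm\nu)/W$ have time component $1$, so their spatial parts define two maps $\Sigma\to S^2$. Let $N_\pm$ be the corresponding null second fundamental forms, with traces and determinants taken using $\sigma$. The two maps have Jacobians $|\det N_\pm|$.

Eq. (17) can be rewritten as $\Delta\tau=-W^2\omega'/\omega$. With (31) this gives
$$\operatorname{tr}N_\pm=\frac{\Delta\tau}{W^2}\pm\frac{\sigma^{AB}b_{AB}}W=-\frac{\omega'}\omega\pm2\lambda\omega .\tag{35}$$

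For each unit vector $n$, the function $n\cdot X-\tau$ has a maximum point and a distinct minimum point. At each of them $(1,n)$ equals $L_+$ or $L_-$, and the corresponding $N_\pm$ is semidefinite. Let $(\cdot)^+$ denote the positive part. The area formula yields
$$8\pi\le\sum_\pm\oint(\det N_\pm)^+dA\le\frac14\sum_\pm\oint(\operatorname{tr}N_\pm)^2dA=2\oint\Big(\lambda^2\omega^2+\frac{\omega'^2}{4\omega^2}\Big)dA .\tag{36}$$
By (33) and (11), the last expression equals $8\pi+2(\lambda^2-1)\oint\omega^2dA$. Hence $\lambda\ge1$. This contradicts (34), and (10) is proved.

### 5.8 The Case of Equality

A smooth pair with $F=\mathcal G$ maximizes $\mathcal G-F$. Varying $\tau$ gives the equation in (17), with $\omega$ as in (33). Varying $\gamma$ conformally gives (30) with $\lambda=1$.

Then (31) and (35) hold, and (36) is an equality. This forces $N_+=\sigma/r_-$ and $N_-=-\sigma/r_+$. Since $L_\pm$ are null and have constant time component, it follows that $(\tau,X)-r_-L_+$ and $(\tau,X)+r_+L_-$ are constant.

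The surface is therefore the intersection of a future and a past light cone, which is a round sphere in a spacelike hyperplane. The converse is Eq. (12). This completes the proof of Theorem 1.

## 6 Final Form of the Einstein Mass

We return to Eq. (5). Let $\Sigma$ be any untrapped 2-sphere with $\nabla\cdot\alpha_{\mathbf H}=0$. Such surfaces are called *time flat* [29], and for them the last term of (5) integrates to zero. Define $R$ and $q>0$ by
$$\oint dA=4\pi R^2,\qquad q^2=\frac1{16\pi}\oint|\mathbf H|^2dA .\tag{37}$$
For FRW spheres this agrees with (8). The Hawking mass of $\Sigma$ is $m=R(1-q^2)/2$. Assume that $m\ge0$, so that $q\le1$.

Given $\tau$, fix $\tau_\pm=\tau_0\pm\ell$ by (11), take $\omega$ from (33), and choose the boost
$$\beta=\frac12\log\frac{r_-}{r_+},\qquad\text{so that}\qquad \nabla\beta=\omega\nabla\tau,\quad \cosh^2\beta=\ell\omega .$$
The inequality of arithmetic and geometric means gives
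$$|\mathbf H|W\cosh\beta\le q\,\omega W^2+\frac{\ell|\mathbf H|^2}{4q}.$$
Integrate this, using $W^2=1+|\nabla\tau|^2$ and $\mathcal G=4\pi\ell+\oint\omega\,dA$:
$$\oint\big[|\mathbf H|W\cosh\beta-\nabla\beta\cdot\nabla\tau\big]dA\le q\,\mathcal G-(1-q)\oint\omega|\nabla\tau|^2dA\le qF .\tag{38}$$
The last step is Theorem 1. Hence $8\pi E(\tau)\ge(1-q)F$.

Finally, $F^2\ge16\pi\hat A=64\pi^2R^2\langle W\rangle$, where the bracket denotes the average over $\Sigma$. We have proved the following.

**Theorem 2.** *Let $\Sigma$ be an untrapped time-flat 2-sphere in any spacetime, with area $4\pi R^2$ and Hawking mass $m\ge0$. For every $\tau$ such that $\sigma+d\tau^2$ has positive curvature,*
$$E(\tau)\ \ge\ R\Big(1-\sqrt{1-\frac{2m}R}\Big)\Big\langle\sqrt{1+|\nabla\tau|^2}\Big\rangle^{1/2}\ \ge\ m .\tag{39}$$

No symmetry, energy condition or admissibility condition has been assumed.

For a sphere of symmetry, $\sigma$ is round, $|\mathbf H|=2q/R$ and $\alpha_{\mathbf H}=0$. Constant $\tau$ then gives $E=R(1-q)$, which attains the bound. For the FRW metric we obtain our main result.

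**Theorem 3.** *For any $k$, $\Lambda$ and $S(t)$ with $\rho_e\ge0$, the Einstein mass and the Wang–Yau mass of every untrapped sphere of constant $t$ and $r$ are both equal to*
$$M=R\Big(1-\sqrt{1-\frac{8\pi}3\rho_eR^2}\Big).\tag{40}$$
*Every quasi-Cartesian time function satisfies $E(\tau)\ge M\langle W\rangle^{1/2}$. If $\rho_e>0$, the minimum is attained only by constant $\tau$.*

The same argument gives $M=R(1-\sqrt{1-2m/R})$ for untrapped spheres with $m\ge0$ in every spherically symmetric spacetime. This includes the Schwarzschild and Lemaître–Tolman–Bondi solutions.

## 7 Analysis of this Formula

### 7.1 Position Dependence

The mass (40) depends only on $R$ and $t$. It does not depend on where the sphere is centred. For small spheres,
$$\frac{M}{(4\pi/3)R^3}=\frac{2\rho_e}{1+q}\longrightarrow\rho_e .$$
The limiting density is thus uniform for all three values of $k$. The position dependence of $\theta_0^0$ in (9) is a property of the coordinates (7), and does not single out $k=0$.

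### 7.2 Empty Universes

For de Sitter spacetime, $M=R(1-\sqrt{1-\Lambda R^2/3})$ is positive inside the horizon. Positivity of energy therefore gives no reason to reject $\Lambda>0$.

For the Milne universe, $q=1$ and $M=0$, as it should be for flat spacetime. Here the minimizer is not unique. If $\tau=aR\cos\vartheta$, then $W^2=r_+r_-/R^2$, the boost of Section 6 is the maximizing one, and (38) is an equality. Thus $E(\tau)=0$. By the equality case of Theorem 1, these Lorentz transformed time functions are the only minimizers, up to rotations and additive constants.

If $\rho_e<0$, then $q>1$. Comparing (5) with the case $q=1$ for the same functions $\tau$ gives $E(\tau)\le R(1-q)\langle W\rangle$. This tends to $-\infty$ as $a\to\infty$. So $E$ is bounded below *if and only if* $\rho_e\ge0$, and the hypothesis of Theorem 3 is sharp.

## 8 Time Dependence of the Einstein Mass

Eq. (40) is equivalent to
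$$M-\frac{M^2}{2R}=\frac{4\pi}3\rho_eR^3=m ,\tag{41}$$
where $m$ is the Misner–Sharp mass [30]. The term $-M^2/2R$ has the form of a Newtonian self-gravitational energy. For a comoving sphere, with $p_e=p-\Lambda/8\pi$, the continuity equation gives the familiar balance
$$\frac d{dt}\Big(M-\frac{M^2}{2R}\Big)=-4\pi R^2p_e\,\dot R .\tag{42}$$
The combination on the left changes only through the work done at the boundary. This holds for every solution $S(t)$ as long as Theorem 3 applies.

Even the comoving value (9) gives a constant total energy, namely zero, for $k=0$ and $k=1$ with arbitrary $S(t)$. Conservation of Einstein energy therefore does not require a static universe.

## 9 Discussions

The expression (40) had been found earlier as an extremum among spherically symmetric coordinates [11]. What is new here is that it is the global minimum of $E(\tau)$ over all quasi-Cartesian time functions, with the quantitative bound (39).

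This confirms the expectation of Chen, Wang and Yau [14] for all spherically symmetric data. To our knowledge it is the first determination of the Wang–Yau mass of FRW and Schwarzschild spheres as an infimum with no symmetry imposed on $\tau$. Theorem 2 extends the lower bound to time-flat surfaces of any shape, including untrapped spheres of non-negative Hawking mass in any time-symmetric slice.

The argument does not cover spheres beyond the apparent horizon, or coordinates with a non-convex shadow. For a general non-spherical surface, (39) is only a lower bound, so the conjecture of [14] for general axially symmetric data is not settled here.
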